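\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{Random recursive trees and the giant component\\ of a random temporal graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\E}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\Prob}[1]{\mathbb{P}\left(#1\right)}
\newcommand{\one}{\mathbf{1}}
\newcommand{\convprob}{\stackrel{p}{\rightarrow}}
\newcommand{\Lc}{L^{\mathrm{cl}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Order the edges of the random graph $G(n,p)$ at random, and allow only
paths whose edges increase. The largest set of mutually reachable
vertices is known to grow from size $o(n)$ to size $n-o(n)$ at
$p\sim\log n/n$. We determine how this happens, by representing the
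set reached from a vertex as what remains of a random recursive tree
after cutting. If $np=\log n+\log\log n+c$, the proportion of vertices
in the largest such set converges to $\exp(-2e^{-c/2})$. At
$np=\log n$ its size is $n\exp(-(2+o(1))\sqrt{\log n})$. If instead
the connecting paths must stay inside the set, the transition comes
later and is discontinuous: with high probability, the arrival of a
single edge takes the size from $o(n)$ to $n-o(n)$.
\end{abstract}

\section{Introduction}

The random temporal graph $G(n,p)$ has vertex set
$[n]=\{1,2,\dots,n\}$. Each pair of vertices receives an independent
label, uniform on $[0,1]$, and is an edge if its label is at most $p$.
We say that $u$ \emph{reaches} $v$ if $u=v$ or if there is a path from
$u$ to $v$ along which the labels increase. This relation is not
transitive, and there are two standard substitutes for a connected
component. A set $S$ is an \emph{open component}, or temporal clique,
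if each of its vertices reaches every other. It is a \emph{closed
component} if the paths can be chosen to stay inside $S$. (We do not
require $S$ to be maximal.) Write $L_n(p)$ and $\Lc_n(p)$ for the
largest sizes of an open and of a closed component. Both are
non-decreasing in $p$, and $\Lc_n(p)\leq L_n(p)$.

Casteigts, Raskin, Renken and Zamaraev \cite{CRRZ} showed that
$\log n/n$, $2\log n/n$ and $3\log n/n$ are the thresholds for a given
vertex to reach another, for it to reach all others, and for $[n]$ to
be a component. Broutin, Kam\v{c}ev and Lugosi \cite{BKL} studied the
lengths of increasing paths, using a connection with random recursive
trees. The work closest to this paper is that of Becker, Casteigts,
Crescenzi, Kodric, Raskin, Renken and Zamaraev \cite{Becker}. They
proved that both $L_n$ and $\Lc_n$ pass from $o(n)$ to $n-o(n)$ at
$p=(1+o(1))\log n/n$. Atamanchuk, Devroye and Lugosi \cite{ADL} then
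showed that $L_n(c\log n/n)$ is bounded, with high probability, for
each $c<1$. These results leave open the nature of the transition. Is
there a range of $p$ in which the giant component holds a proportion
of the vertices strictly between $0$ and $1$? How large is it at
$p=\log n/n$? Do the two kinds of component appear together?

In this paper we answer these questions. Our construction resembles
that of Goldschmidt and Martin \cite{GM}, who obtained the
Bolthausen-Sznitman coalescent by cutting a random recursive tree, in
the manner of Meir and Moon \cite{MM}. They analysed it by growing the
tree in continuous time, so that the pieces cut off become independent
Yule processes. Here the cuts record repetitions: a vertex is reached
a second time, or is reached from a second source. The pieces cut off
give us the sizes of the reachable sets and bounds on their overlaps.

We use this to show that the open giant component grows continuously,
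in a window of width $1/n$ around $(\log n+\log\log n)/n$, and we find
its density explicitly. We also obtain its size below this window, for
as long as that size is $n^{1-o(1)}$. This range begins at
$(\log n-\log\log n)/n$, and so includes $p=\log n/n$.

For closed components the picture is quite different. Throughout the
window in which the open giant forms, they all have size $o(n)$. The
closed giant appears afterwards, all at once, and already contains
almost every vertex.

\section{Random recursive trees}

\subsection{The representation}

It is convenient to allow each edge to be used repeatedly. In the
\emph{Poisson model}, each pair of vertices makes \emph{contact} at
the times of an independent Poisson process of rate $1/n$, and paths
must use contacts at increasing times. If we keep only the first
contact of each pair during $[0,t]$, where
\begin{equation}\label{eq:t}
t=-n\log(1-p),
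\end{equation}
we obtain $G(n,p)$, up to an increasing change of the labels. So every
open or closed component of $G(n,p)$ is also one in the Poisson model
at time $t$. Let $F_u(r)$ be the set of vertices reached from $u$
during $[0,r]$ in the Poisson model.

Now grow a tree from a single root by letting each vertex have
children at rate $1$. Given its size $Y(r)$, the tree at time $r$ is a
random recursive tree. The process $Y$ is a standard Yule process, for
which we recall that
\begin{equation}\label{eq:yule}
\Prob{Y(r)>k}=(1-e^{-r})^k,\qquad \E{Y(r)}=e^r,\qquad
\E{Y(r)^2}=2e^{2r}-e^r,
\end{equation}
and that the martingale $e^{-r}Y(r)$ converges in $L^2$ to a standard
exponential random variable. Give the root the mark $u$, and give the
other vertices independent uniform marks in $[n]$. Whenever a vertex
is born into the component of the root, with a mark which that
component already contains, cut the edge above it.

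\begin{prop}\label{prop:rep}
The set of marks in the component of the root evolves with the law of
$(F_u(r),r\geq0)$. While this component has $k$ vertices, cuts occur
at rate $k^2/n$. The subtrees cut off grow as independent standard
Yule processes.
\end{prop}

\begin{proof}
A component with $k$ vertices has $k$ distinct marks and produces
children at rate $k$. So it acquires each absent mark at rate $k/n$,
which is also the rate at which a vertex outside a given $k$-set makes
contact with that set. A child is cut off with probability $k/n$. This
depends only on the past and on the child's mark, and not on the
child's descendants.
\end{proof}

\begin{cor}\label{cor:one}
We can couple $|F_u(r)|\leq Y(r)$ for all $r$. Moreover, for $\beta>0$
and $0\leq s\leq r$,
\begin{gather}
\Prob{\sup_{q\geq0}e^{-q}|F_u(q)|>\beta}\leq 2e^{-\beta/2},
\label{eq:sup}\\
\E{\,\left|e^{-r}|F_u(r)|-e^{-s}|F_u(s)|\right|\,}\leq e^{-s/2}+4e^r/n.
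\label{eq:freeze}
\end{gather}
\end{cor}

\begin{proof}
The submartingale $\exp(e^{-q}Y(q)/2)$ has mean at most $2$, so Doob's
inequality gives (\ref{eq:sup}). Adding up the sizes of the subtrees
which have been cut off,
\[
\E{Y(r)-|F_u(r)|}=\int_0^r\frac{\E{|F_u(q)|^2}}{n}\,e^{r-q}\,dq
\leq\frac{2e^{2r}}{n}.
\]
Since $e^{-r}Y(r)-e^{-s}Y(s)$ has second moment $e^{-s}-e^{-r}$, we
obtain (\ref{eq:freeze}).
\end{proof}

From now on we put $\beta=(\log n)^2$, so that the bound in
(\ref{eq:sup}) is smaller than any power of $1/n$.

\subsection{Cutting by a second source}

A second source $u'$ also cuts the tree of $u$. Once it reaches a
vertex of that tree, all subsequent descendants of the vertex belong
to both sources. Thus the overlap of the two reachable sets is built
from subtrees, as the loss was above.

\begin{prop}\label{prop:two}
Let $u\neq u'$.
\begin{description}
\item[(i)] There is a coupling with independent standard Yule
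processes $Y,Y'$ such that, with probability at least $1-6e^{2r}/n$,
the sets $F_u(r)$ and $F_{u'}(r)$ are disjoint and have sizes $Y(r)$
and $Y'(r)$.
\item[(ii)] For $z>0$,
\[
\Prob{|F_u(r)\cap F_{u'}(r)|>\frac{2\beta^2e^{2r}}{n}+z}
\leq\frac{6\beta^2re^{2r}}{nz^2}+4e^{-\beta/2}.
\]
\end{description}
\end{prop}

\begin{proof}
We use $\E{(Y(q)+Y'(q))^2}\leq 6e^{2q}$, which follows from
(\ref{eq:yule}).

(i) While the sets are disjoint, with sizes $j$ and $k$, they grow at
rates $j(n-j-k)/n$ and $k(n-j-k)/n$, and they meet at rate $jk/n$. So
they can be coupled with $Y$ and $Y'$ in such a way that the coupling
breaks at rate at most $2(j+k)^2/n$. Integrating the mean of this rate
over $[0,r]$ gives the bound.

(ii) The overlap can change in two ways. A contact between one of its
vertices and any vertex outside it increases its size by one. This
happens at a rate no greater than that size. A contact between
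$F_u\setminus F_{u'}$ and $F_{u'}\setminus F_u$ increases its size by
two, and happens at rate at most $|F_u||F_{u'}|/n$. Hence, until one
of $|F_u(q)|$ and $|F_{u'}(q)|$ exceeds $\beta e^q$, the overlap is
dominated by a Yule process, initially empty, into which pairs
immigrate at rate $\beta^2e^{2q}/n$. At time $r$ this process has mean
and variance at most
\[
\int_0^r\frac{\beta^2e^{2q}}{n}\,2e^{r-q}\,dq\leq\frac{2\beta^2e^{2r}}{n}
\qquad\text{and}\qquad
\int_0^r\frac{\beta^2e^{2q}}{n}\,6e^{2(r-q)}\,dq=\frac{6\beta^2re^{2r}}{n}
\]
respectively. Apply Chebyshev's inequality and (\ref{eq:sup}).
\end{proof}

\subsection{Using the construction}\label{sec:using}

Fix $t$, and let $B_v(r)$ be the set of vertices which reach $v$ during
$(t-r,t]$. By reversing time, everything proved for the sets $F_u$
holds for the sets $B_v$. For any $s\in(0,t)$,
\begin{equation}\label{eq:meet}
\text{$u$ reaches $v$ during $[0,t]$ if and only if }
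F_u(s)\cap B_v(t-s)\neq\emptyset.
\end{equation}
The contacts before and after $s$ are independent. In addition, we may
relabel the vertices in the later contacts by an independent uniform
permutation without changing the law of the model. We call this
\emph{relabelling at time $s$}.

Finally, we need a way of returning to $G(n,p)$. Call $u$
\emph{exceptional} if some increasing path from $u$ during $[0,s]$, or
to $u$ during $(s,t]$, uses a pair which makes more than one contact
in $[0,t]$. By (\ref{eq:meet}), if neither $u$ nor $v$ is exceptional
and $u$ reaches $v$ in the Poisson model, then it also does so in
$G(n,p)$.

\begin{prop}\label{prop:exc}
A given vertex is exceptional with probability at most
$(e^s+e^{t-s})t/n$.
\end{prop}

\begin{proof}
We may shorten the path so that the repeated pair is the step furthest
from $u$. In an interval of length $r$, the expected number of
increasing paths with $k$ steps from $u$, or to $u$, is at most
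$r^k/k!$. Given the contacts of such a path, a specified one of its
pairs makes a further contact with probability at most $t/n$. Now sum
over $k$.
\end{proof}

\section{The emergence of the giant component}

\subsection{Main results}

The natural parameter for open components is
\[
\ell=\ell_n(p)=\sqrt{n\,e^{-np}\log n},
\]
which is decreasing in $p$. All limits below are as $n\to\infty$.

\begin{thm}\label{thm:open}
Suppose that $p=p(n)$ is such that $\liminf\ell>0$ and
$\ell=o(\log n)$. Then
\[
\frac{1}{\ell}\log\frac{n}{L_n(p)}\convprob2.
\]
\end{thm}

The proof is in Section~\ref{sec:openpf}. The theorem covers the whole
of the growth of the largest component from size $n^{1-o(1)}$ to size
$n-o(n)$, as the following consequences show.

\begin{cor}\label{cor:main}
\begin{description}
\item[(i)] If $np-\log n-\log\log n\to c\in[-\infty,\infty]$, then
\[
\frac{L_n(p)}{n}\convprob\exp\left(-2e^{-c/2}\right).
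\]
\item[(ii)] If $np=\log n+c$ with $c$ fixed, then
\[
\frac{\log(n/L_n(p))}{\sqrt{\log n}}\convprob2e^{-c/2}.
\]
\item[(iii)] We have $\log L_n(p)/\log n\convprob1$ if and only if
$np-\log n+\log\log n\to\infty$.
\end{description}
\end{cor}

\begin{proof}
In (i) with $c$ finite, $\ell\to e^{-c/2}$, and the infinite cases
follow by monotonicity. In (ii), $\ell=e^{-c/2}\sqrt{\log n}$. The
condition in (iii) says that $\ell=o(\log n)$, and it is sufficient by
the theorem and monotonicity. Conversely, suppose that
$\log L_n(p)/\log n\convprob1$. Choose $\ell'\to\infty$ with
$\ell'=o(\log n)$ and $\Prob{\log(n/L_n(p))\leq\ell'}\to1$. Apply the
theorem at the value $p'$ for which $\ell_n(p')=\ell'$. It shows that
$p>p'$ for all large $n$, and so $\ell<\ell'$.
\end{proof}

Components may overlap, so the uniqueness of the giant needs a proof.
We give it along with that of the theorem.

\begin{prop}\label{prop:unique}
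In Corollary~\ref{cor:main}(i) with $c$ finite, let $\Delta_n$ be the
maximum size of the symmetric difference of two largest open
components. Then $\Delta_n/n\convprob0$.
\end{prop}

We turn now to closed components. Here we regard the graphs $G(n,p)$,
$0\leq p\leq1$, as a process built from one set of labels, so that
edges arrive one at a time. Let
\[
p_*=\min\{p:\Lc_n(p)>n/2\}.
\]

\begin{thm}\label{thm:closed}
For every $\epsilon\in(0,1/2)$, with high probability,
\[
\Lc_n(p)<\epsilon n\ \text{ for all }p<p_*,
\qquad\text{and}\qquad
\Lc_n(p_*)>(1-\epsilon)n.
\]
Moreover, $np_*-\log n-\log\log n\convprob\infty$, and
$np_*\leq\log n+7(\log n)^{2/5}$ with high probability.
\end{thm}

This is proved in Section~\ref{sec:closedpf}.

\emph{Remarks. (a)} The constant in Theorem~\ref{thm:open} has a simple
explanation. Each vertex $u$ has two nearly independent, nearly
exponential weights $W_u$ and $W'_u$, which come from its forward and
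backward trees. The chance that $u$ fails to reach $v$ is about
$n^{-W_uW'_v/\ell^2}$. So a large component should consist of vertices
with $W>a\ell$ and $W'>b\ell$, where $ab\geq1$. Such vertices have
density $e^{-(a+b)\ell}$, which is greatest when $a=b=1$. Products of
two branching process limits play a similar part in first-passage
percolation on the complete graph (Bhamidi and van der Hofstad
\cite{BvdH}) and in epidemics (Barbour and Reinert \cite{BR}). The
difficulty here is the upper bound, which must hold for all sets $S$
at once, including those which exploit the dependence between pairs.
\newline
\emph{(b)} Two finer questions remain. When $np=\log n-\log\log n+c$,
the calculation in (a) suggests that $L_n=n^{\gamma+o(1)}$, where
$\gamma\in(0,1)$ solves $4\gamma=e^c(1-\gamma)^2$. We have not proved
this. Nor have we located $p_*$ more precisely than in
Theorem~\ref{thm:closed}.

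\subsection{Proof of Theorem~\ref{thm:open}}\label{sec:openpf}

We work in the Poisson model, with $t$ given by (\ref{eq:t}). Our
hypotheses give $t=np+o(1)=\log n+O(\log\log n)$. Changing $\ell$ by a
factor $1+o(1)$, we may therefore assume that
\begin{equation}\label{eq:ell}
\ell^2e^t/n=\log n.
\end{equation}
Note that $\ell$, $e^{\ell}$ and $e^t/n$ are all $n^{o(1)}$.

Fix $\epsilon\in(0,1/16)$, and let $\delta=\epsilon/100$ and
$s=\delta\log n$. We split time at $s$, so that the forward trees are
small and the backward trees are large. Write $F_u=F_u(s)$ and
$B_v=B_v(t-s)$, and set
\[
W_u=e^{-s}|F_u|,\qquad W'_v=e^{-(t-s)}|B_v|,\qquad
V(a,b)=\{u:W_u>a\ell,\ W'_u>b\ell\}.
\]
The theorem rests on three lemmas.

\begin{lemma}\label{lem:count}
For fixed $a,b\geq0$, we have
$|V(a,b)|/(ne^{-(a+b)\ell})\convprob1$.
\end{lemma}

\begin{lemma}\label{lem:few}
The expected number of pairs $u,v\in V(1+\epsilon,1+\epsilon)$ such
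that $u$ does not reach $v$ is $O(n^{1-2\epsilon})$.
\end{lemma}

\begin{lemma}\label{lem:many}
Fix $a,b>0$ with $ab\leq1-\epsilon$. With high probability, there are
no sets
\[
A\subseteq\{u:W_u\leq a\ell\},\qquad A'\subseteq\{v:W'_v\leq b\ell\},
\]
both of size at least $n^{1-\delta/10}$, such that every vertex of $A$
reaches every vertex of $A'$.
\end{lemma}

Assume these for the moment. For the lower bound, start from
$V(1+\epsilon,1+\epsilon)$. Delete the exceptional vertices, and one
vertex from each of the pairs counted in Lemma~\ref{lem:few}. What is
left is an open component of $G(n,p)$. By
Proposition~\ref{prop:exc}, the expected number of deletions is at
most $n^{1-\delta+o(1)}$. So, by Lemma~\ref{lem:count}, with high
probability
\begin{equation}\label{eq:lower}
L_n(p)\geq(1-o(1))\,ne^{-(2+2\epsilon)\ell}.
\end{equation}

For the upper bound, let $M=\lceil3/\epsilon\rceil$. We may assume that
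the conclusions of Lemmas~\ref{lem:count} and \ref{lem:many} hold for
all relevant $a,b\in\{0,\epsilon,\dots,M\epsilon\}$, since there are
finitely many of these. Let $S$ be any open component. Let $a$ be the
least element of $\{\epsilon,\dots,M\epsilon\}$ such that at least
$n^{1-\delta/10}$ vertices of $S$ have $W\leq a\ell$, and put
$a=(M+1)\epsilon$ if there is none. Define $b$ in the same way from
$W'$. Then
\begin{equation}\label{eq:contain}
|S\setminus V(a-\epsilon,b-\epsilon)|\leq2n^{1-\delta/10}.
\end{equation}
If $a$ or $b$ equals $(M+1)\epsilon$, then $a+b-2\epsilon\geq3$.
Otherwise Lemma~\ref{lem:many} gives $ab>1-\epsilon$, so that
$a+b\geq2\sqrt{ab}\geq2-2\epsilon$. In both cases
\begin{equation}\label{eq:upper}
|S|\leq(1+o(1))\,ne^{-(2-4\epsilon)\ell}.
\end{equation}
As $\ell$ is bounded away from $0$ and $\epsilon$ is arbitrary,
(\ref{eq:lower}) and (\ref{eq:upper}) prove the theorem.

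The same argument yields Proposition~\ref{prop:unique}. There $\ell$
converges, and a largest component $S$ has size $(e^{-2\ell}+o(1))n$.
So (\ref{eq:contain}) and Lemma~\ref{lem:count} force
$a+b\leq2+2\epsilon$. Then $ab>1-\epsilon$, and hence
$(a-b)^2\leq16\epsilon$ and $a+b\geq2-2\epsilon$. It follows that
$a-\epsilon$ and $b-\epsilon$ are at least $1-4\sqrt\epsilon$. Thus
every largest component lies, apart from $o(n)$ vertices, in the one
set $V(1-4\sqrt\epsilon,1-4\sqrt\epsilon)$. The size of this set
exceeds $|S|$ by at most $(8\ell\sqrt\epsilon+o(1))n$, so
$\Delta_n\leq(16\ell\sqrt\epsilon+o(1))n$ with high probability.

We now prove the lemmas.

\emph{Proof of Lemma~\ref{lem:count}.}
For $0\leq x=O(\ell)$, (\ref{eq:yule}) gives
$\Prob{Y(s)>xe^s}=(1+o(1))e^{-x}$, which is $n^{-o(1)}$. By
Proposition~\ref{prop:two}(i), the number of $u$ with $W_u>x$ has mean
$(1+o(1))ne^{-x}$ and variance $O(n^{1+2\delta})$. So it is asymptotic
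to $ne^{-x}$ in probability.

The same is true with $e^{-s}|B_v(s)|$ in place of $W_u$. By
(\ref{eq:freeze}), the expected number of $v$ for which this quantity
differs from $W'_v$ by more than $n^{-\delta/4}$ is
$O(n^{1-\delta/4})$. Hence the number of $v$ with $W'_v>x$ is also
asymptotic to $ne^{-x}$.

By relabelling at time $s$, given the sizes of the sets $\{W>a\ell\}$
and $\{W'>b\ell\}$, the size of their intersection is hypergeometric.
Its mean is asymptotic to $ne^{-(a+b)\ell}\to\infty$, and its variance
is at most its mean. \hfill$\Box$

\emph{Proof of Lemma~\ref{lem:few}.}
Given $F_u$ and $|B_v|$, the set $B_v\setminus\{v\}$ is a uniform subset
of $[n]\setminus\{v\}$ of size $|B_v|-1$. So $F_u$ and $B_v$ are
disjoint with conditional probability at most
$\exp(-|F_u|(|B_v|-1)/n)$. If both $W_u$ and $W'_v$ exceed
$(1+\epsilon)\ell$, then by (\ref{eq:ell}) this is at most
$(1+o(1))n^{-(1+\epsilon)^2}$. Sum over $u$ and $v$. \hfill$\Box$

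\emph{Proof of Lemma~\ref{lem:many}.}
Relabel at time $s$, and let $\pi$ be a uniform permutation independent
of all the $F_u$ and $B_v$. By (\ref{eq:meet}), it is enough to rule
out sets $A,A'$ as in the statement for which
\begin{equation}\label{eq:complete}
\pi(F_u)\cap B_v\neq\emptyset\qquad\text{for all }u\in A,\ v\in A'.
\end{equation}

We first pass to random samples, in which the trees overlap very
little. Let $R$ and $R'$ contain each vertex with probability
$n^{-3\delta}$ and $n^{-\epsilon/4}$ respectively, independently of
each other and of everything else. With high probability,
\begin{equation}\label{eq:sizes}
|R|\leq2n^{1-3\delta}\qquad\text{and}\qquad|R'|\leq2n^{1-\epsilon/4}.
\end{equation}
Discard $u\in R$ if $F_u$ meets $F_{u'}$ for some other $u'\in R$. By
Proposition~\ref{prop:two}(i), the expected number discarded is at most
$6n^{1-4\delta}$. Discard $v\in R'$ if
\begin{equation}\label{eq:close}
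|B_v\cap B_{v'}|>n^{-\delta/2}e^{t-s}
\end{equation}
for some other $v'\in R'$. We apply Proposition~\ref{prop:two}(ii) with
$r=t-s$ and $z=\frac12n^{-\delta/2}e^r$, noting that
$e^r/n=n^{-\delta+o(1)}$. It shows that a given pair satisfies
(\ref{eq:close}) with probability at most $n^{\delta-1+o(1)}$. So the
expected number discarded from $R'$ is at most
$n^{1-\epsilon/2+\delta+o(1)}$. Let $R_0$ consist of the remaining
$u\in R$ with $W_u\leq a\ell$, and $R_0'$ of the remaining $v\in R'$
with $W'_v\leq b\ell$. These two sets are independent of $\pi$.

If sets $A,A'$ exist, choose them without reference to $R$ and $R'$.
Then $|A\cap R|$ and $|A'\cap R'|$ are binomial, with means at least
$n^{1-3\delta-\delta/10}$ and $n^{1-\epsilon/4-\delta/10}$. The numbers
discarded are of smaller order. So, outside an event of probability
$o(1)$,
\[
|A\cap R_0|\geq m:=n^{1-3\delta-\delta/8}
\qquad\text{and}\qquad
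|A'\cap R'_0|\geq m':=n^{1-\epsilon/3}.
\]
Condition on everything except $\pi$, and assume (\ref{eq:sizes}). Fix
a set $C\subseteq R_0'$ with $|C|\geq m'$. Say that $u\in R_0$
\emph{succeeds} if $\pi(F_u)$ meets $B_v$ for every $v\in C$. We will
show that, for large $n$,
\begin{equation}\label{eq:aim}
\Prob{\text{at least $m$ vertices of $R_0$ succeed}}\leq e^{-m}.
\end{equation}
There are at most $2^{|R'|}=e^{o(m)}$ choices of $C$, so this will rule
out (\ref{eq:complete}).

Let $k=a\ell e^s=n^{\delta+o(1)}$ and $q=(1+\epsilon/4)k/n$. Let $\Xi$
contain each element of $[n]$ independently with probability $q$. For
$v\in C$, put $\rho_v=\Prob{\Xi\cap B_v=\emptyset}=(1-q)^{|B_v|}$. By
(\ref{eq:ell}), $q|B_v|\leq(1+\epsilon/4)ab\log n$, so that
$\rho_v\geq n^{-1+\epsilon/2}$ for large $n$. The variable
\[
Z=\sum_{v\in C}\rho_v^{-1}\one_{\{\Xi\cap B_v=\emptyset\}}
\]
has mean $|C|$. No pair in $C$ satisfies (\ref{eq:close}), so
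$q|B_v\cap B_{v'}|\leq n^{-\delta/2+o(1)}$ for distinct $v,v'\in C$.
Chebyshev's inequality now gives
\begin{equation}\label{eq:cheb}
\Prob{Z=0}\leq\max_{v}\frac{1}{m'\rho_v}
+\max_{v\neq v'}\left((1-q)^{-|B_v\cap B_{v'}|}-1\right)
\leq n^{-\epsilon/6}+n^{-\delta/2+o(1)}.
\end{equation}

Reveal the sets $\pi(F_u)$, $u\in R_0$, one at a time. The sets $F_u$
are disjoint and have size at most $k$. So, at each stage, $\pi(F_u)$
is a uniform subset of size $|F_u|$ of the set $\Omega$ of unused
elements, and $|\Omega|\geq n-k|R|=n-o(n)$. By Chebyshev's inequality,
$\Prob{|\Xi\cap\Omega|<k}=O(1/k)$. We can therefore couple $\pi(F_u)$
with $\Xi$ so that $\pi(F_u)\subseteq\Xi$ except with probability
$O(1/k)$. If this inclusion holds and $u$ succeeds, then $Z=0$. By
(\ref{eq:cheb}), for large $n$ the conditional probability that $u$
succeeds is at most $n^{-\delta/3}$, whatever has been revealed before.
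Hence the left-hand side of (\ref{eq:aim}) is at most
\[
\binom{|R_0|}{\lceil m\rceil}n^{-\delta\lceil m\rceil/3}
\leq\left(2e\,n^{\delta/8-\delta/3}\right)^{\lceil m\rceil}\leq e^{-m},
\]
as required. \hfill$\Box$

\subsection{Proof of Theorem~\ref{thm:closed}}\label{sec:closedpf}

Let $\omega=(\log n)^{2/5}$ and $p_1=(\log n+7\omega)/n$. A path of
duration about $\log n$ visits many vertices, and is unlikely to avoid
any set of positive density. The first of the following lemmas comes
from making this true for all such sets simultaneously.

\begin{lemma}\label{lem:gap}
For every $\epsilon\in(0,1/2)$, with high probability $G(n,p_1)$ has no
closed component $S$ with $\epsilon n\leq|S|\leq(1-\epsilon)n$.
\end{lemma}

\begin{lemma}\label{lem:full}
With high probability, $\Lc_n(p_1)\geq n-n/\log n$.
\end{lemma}

These imply the theorem. By Lemma~\ref{lem:full}, $p_*\leq p_1$ with
high probability. A closed component of $G(n,p)$ with $p\leq p_1$ is
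also a closed component of $G(n,p_1)$. So, by Lemma~\ref{lem:gap}, with
high probability $\Lc_n(p)$ lies outside $[\epsilon n,(1-\epsilon)n]$
for all $p\leq p_1$. This is the first assertion. In particular,
$L_n(p_*)/n\geq\Lc_n(p_*)/n\convprob1$. The limit in
Corollary~\ref{cor:main}(i) is less than $1$ for every finite $c$, and
so $np_*-\log n-\log\log n\convprob\infty$.

To prove Lemma~\ref{lem:gap}, we need to know that two consecutive
stretches of the process are enough to forget the starting vertex. The
next result expresses this. Its proof uses Maurey's sampling method
(see Pisier \cite{Pisier}). We write $\one$ for the vector of ones.

\begin{prop}\label{prop:mix}
Let $K\to\infty$ and put $\kappa=e^{-K/5}$. Let $P$ and $Q$ be
$n\times n$ matrices with entries in $[0,e^{-K}]$, whose row and column
sums are at most $\beta$. Let $\Pi$ be a uniform random permutation
matrix. Then, for large $n$, with probability at least
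$1-2\exp(-\kappa^2n/3)$,
\[
\left|f^TP\Pi Qg-\tfrac1n(f^TP\one)(\one^TQg)\right|\leq5\beta^2\kappa n
\qquad\text{for all }f,g\in[0,1]^n.
\]
\end{prop}

\begin{proof}
Given $f$, let $I$ contain each $x$ independently with probability
$\kappa^3f(x)$. Then $\E{|I|}\leq\kappa^3n$ and, in the Euclidean norm,
\[
\E{\|P^Tf-\kappa^{-3}P^T\one_I\|^2}
\leq\kappa^{-3}\sum_{x,x'}P(x,x')^2\leq\kappa^2\beta n.
\]
By Markov's inequality there is a set $I$ for which neither quantity
exceeds three times its bound. Truncating the coordinates of
$\kappa^{-3}P^T\one_I$ at $\beta$ can only reduce the error. There are
at most $\exp(3\kappa^3Kn)$ sets of size at most $3\kappa^3n$. So every
vector $P^Tf$ is within distance $2\beta\kappa\sqrt n$ of a fixed
family of at most $\exp(3\kappa^3Kn)$ vectors in $[0,\beta]^n$. The
same holds for the vectors $Qg$.

Let $\Phi(\phi,\psi)=\phi^T(\Pi-\one\one^T/n)\psi$. For fixed
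$\phi,\psi\in[0,\beta]^n$, this has mean zero, and changes by at most
$\beta^2$ if two values of the permutation are exchanged. Revealing the
permutation one value at a time and applying Azuma's inequality,
\[
\Prob{|\Phi(\phi,\psi)|>\beta^2\kappa n}\leq2\exp(-\kappa^2n/2).
\]
Since $\kappa K\to0$, a union bound over the two families gives the
stated probability. Finally, $\Pi-\one\one^T/n$ has operator norm at
most $1$. So replacing $P^Tf$ and $Qg$ by their approximations changes
$\Phi$ by at most $4\beta^2\kappa n$.
\end{proof}

\emph{Proof of Lemma~\ref{lem:gap}.}
It is enough to work in the Poisson model, at the time
$t=\log n+7\omega+o(1)$ corresponding to $p_1$. Let
$J=\lfloor(\log n)^{9/20}\rfloor$, and divide $[0,t]$ into $2J+1$
intervals of length $K=t/(2J+1)$. Then
\begin{equation}\label{eq:scales}
\omega=o(J)\qquad\text{and}\qquad J\log\beta=o(K).
\end{equation}
Let $P_j(x,x')=e^{-K}$ if $x$ reaches $x'$ during the $j$th interval,
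and $P_j(x,x')=0$ otherwise. For $1\leq i\leq J$, put
\[
\zeta_i(x)=(P_{2i}^T\one)(x)\,(P_{2i+1}\one)(x),
\qquad\bar\zeta(x)=\frac1J\sum_{i=1}^J\zeta_i(x).
\]
The following three statements hold with high probability. None of them
refers to a set $S$.

First, by (\ref{eq:sup}), all row and column sums of all the $P_j$ are
at most $\beta$. Likewise, for each $i\leq J$, no vertex is reached
from more than $\beta e^{2iK}$ vertices during $[0,2iK]$.

Secondly, with $\tau=5\beta^4e^{-K/5}$, we have
\begin{equation}\label{eq:mix}
\frac{f^TP_{2i-1}P_{2i}\,g}{n}\leq
\frac{f^TP_{2i-1}\one}{n}\cdot\frac{\one^TP_{2i}\,g}{n}+\tau
\end{equation}
for all $1\leq i\leq J$ and all $f,g\in[0,\beta]^n$. Indeed,
relabelling at time $(2i-1)K$ replaces $P_{2i}$ by
$\Pi P_{2i}\Pi^{-1}$. The factor $\Pi^{-1}$ can be absorbed into $g$,
and Proposition~\ref{prop:mix} applies, with $\kappa=n^{-o(1)}$.

Thirdly,
\begin{equation}\label{eq:zeta}
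\frac1n\sum_x(\bar\zeta(x)-1)^+\leq\epsilon/2.
\end{equation}
To see this, note that for fixed $x$ the $\zeta_i(x)$ are independent.
By Corollary~\ref{cor:one} and (\ref{eq:yule}), each has mean at most
$1$ and variance at most $4$. So the left-hand side of (\ref{eq:zeta})
has mean at most $2/\sqrt J$.

Assume all three statements, and let $S$ be a closed component with
$|S|\leq(1-\epsilon)n$. For $0\leq i\leq J$, let $e^{2iK}f_i(x)$ be the
number of vertices which reach $x$ during $[0,2iK]$ by a path inside
$S$. Thus $f_i\in[0,\beta]^n$, and $f_i$ vanishes outside $S$. Put
\[
\mu_i=\frac1nf_i^TP_{2i+1}\one,\qquad
\sigma_i=\frac1n\sum_{x\in S}\zeta_i(x).
\]
By considering the positions of a path at times $(2i-2)K$ and
$(2i-1)K$, we see that
\[
f_i(x)\leq\one_S(x)\,(f_{i-1}^TP_{2i-1}P_{2i})(x).
\]
So (\ref{eq:mix}), with $f=f_{i-1}$ and
$g(x)=\one_S(x)(P_{2i+1}\one)(x)$, gives
\[
\mu_i\leq\sigma_i\mu_{i-1}+\tau.
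\]
We have $\mu_0\leq\beta$ and $\sigma_i\leq\beta^2$. By (\ref{eq:zeta}),
the arithmetic mean of $\sigma_1,\dots,\sigma_J$ is at most
$1-\epsilon/2$, and hence so is their geometric mean. Using
(\ref{eq:scales}), we obtain, for large $n$,
\[
\mu_J\leq\beta(1-\epsilon/2)^J+\tau J\beta^{2J}\leq2\beta e^{-\epsilon J/2}.
\]
The number of ordered pairs joined inside $S$ by time $t$ is at most
$ne^t\mu_J$. Therefore
\[
|S|^2\leq2\beta n^2e^{7\omega-\epsilon J/2+o(1)}=o(n^2),
\]
and so $|S|<\epsilon n$. \hfill$\Box$

\emph{Proof of Lemma~\ref{lem:full}.}
Here we work directly in $G(n,p_1)$, with the labels multiplied by $n$.
Divide $[0,np_1]$ into two initial layers of length $\omega$, a middle
interval of length $\log n+3\omega$, and two final layers of length
$\omega$. We use the four outer layers to choose the set $S$, and the
middle interval to connect it.

Let $H$ be the graph of edges in the outer layers, which is an
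Erd\H{o}s-R\'enyi graph with edge probability $4\omega/n$. With high
probability its maximum degree is at most $\log n$, and
\begin{equation}\label{eq:sparse}
\text{every set of $k\leq n/\log n$ vertices spans at most $2k$ edges of $H$.}
\end{equation}
Indeed, the expected number of $k$-sets violating (\ref{eq:sparse}) is
at most $(e^3\omega^2k/n)^k$, and $\omega^2=o(\log n)$.

Remove every vertex which has degree less than $\omega/2$ in some outer
layer. By Chernoff's bound, the expected number removed is at most
$4ne^{-\omega/9}$. So with high probability at most
$m=\lceil ne^{-\omega/10}\rceil$ are removed. Then repeatedly remove
any vertex which has at least $\omega/4$ neighbours in $H$ among those
already removed. If this continued for $m$ steps, a set of at most $2m$
vertices would span at least $m\omega/4$ edges, contrary to
(\ref{eq:sparse}). So the remaining set $S$ has size
$n'\geq n-2m\geq n-n/\log n$. Each of its vertices has at least
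$\omega/4$ neighbours in $S$ in each outer layer.

Take $u\in S$, and choose $\lceil\omega/4\rceil$ of its neighbours in
$S$ in the first layer. These, together with their neighbours in $S$ in
the second layer, span at least $\omega^2/32$ edges. By
(\ref{eq:sparse}), there is therefore a set $U_u\subseteq S$ of
$d=\lceil\omega^2/64\rceil$ vertices which $u$ reaches inside $S$
during the initial layers. In the same way, for each $v\in S$ there is
a set $U'_v\subseteq S$ of $d$ vertices which reach $v$ inside $S$
during the final layers.

Condition on $H$ and its labels, and fix $u,v\in S$. Follow the set
reached from $U_u$ inside $S$ during the middle interval. Consider a
pair outside $H$ with exactly one end in the current set. All that is
known about its label is that it avoids certain intervals, and so the
pair appears at rate at least $1/n$. Hence, when the set has size
$k\leq n'/2$, it grows at rate at least
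\[
r_k=k(n'-k-\log n)/n\geq k/3.
\]
The time $T$ which it takes to exceed size $n'/2$ is thus dominated by
a sum of independent exponential variables with rates $r_k$,
$d\leq k\leq n'/2$. The mean of this sum is
$\nu=\sum1/r_k\leq\log n+O(1)$, since $n-n'\leq n/\log n$. Take
$\lambda=d/6$, so that $\lambda/r_k\leq1/2$. As $-\log(1-z)\leq z+z^2$
on $[0,1/2]$,
\[
\Prob{T>\nu+\omega}\leq
\exp\Big(-\lambda\omega+\sum_{k\geq d}\frac{9\lambda^2}{k^2}\Big)
\leq\exp\Big(-\frac{d\omega}{6}+\frac d2\Big).
\]
After time $T$, for as long as the set avoids $U'_v$, it gains a vertex
of $U'_v$ at rate at least $d(n'/2-\log n)/n\geq d/3$. The chance that
this takes longer than $\omega$ is at most $e^{-d\omega/3}$.

For large $n$, the middle interval is longer than $\nu+2\omega$. Also
$d\omega\geq(\log n)^{6/5}/64$. So $u$ fails to reach $v$ inside $S$
with probability $o(n^{-2})$. A union bound over $u$ and $v$ shows
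that, with high probability, $S$ is a closed component. \hfill$\Box$

\end{document}
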